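\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Can the Cosmic Opacity Be Bounded Without a Dark Energy Model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive sharp upper bounds on the cosmic opacity that require neither a dark energy model nor an opacity profile. They hold in every flat or open universe in which $H^2$ is a convex function of redshift, with a small correction if space is closed. For the DESI DR2 data, they reduce the BAO error on the opacity by factors of $2.2$ to $3.9$ relative to the model-independent test based on transverse distances. With a free-form SNIa Hubble diagram we find $\Delta\tau<0.043$ for $0.51<z<0.706$ and $\Delta\tau<0.055$ for $0.706<z<0.934$ at the $95\%$ confidence level. The total opacity of the region $0.106<z<0.73$ is below $0.11$ if $\ddot a/a$ does not decrease with time, and below $0.031$ if the jerk is at least one.
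\end{abstract}

\maketitle

\section{INTRODUCTION}

The faintness of distant Type Ia supernovae (SNIa) is evidence for an accelerating expansion~\cite{Riess1998,Perlmutter1999} only to the extent that their light reaches us. Grey dust~\cite{Aguirre} and photon--axion conversion~\cite{Csaki} would both remove photons on the way. Such a loss breaks the distance duality relation~\cite{Etherington}
\begin{equation}
D_L=(1+z)^2D_A
\end{equation}
between the luminosity distance and the angular diameter distance. It can therefore be detected by comparing SNIa with baryon acoustic oscillations (BAO), which are insensitive to it.

More, Bovy and Hogg~\cite{More} introduced this comparison and obtained $\Delta\tau<0.13$ for the optical depth between $z=0.20$ and $0.35$. Avgoustidis et al.~\cite{Avgoustidis} reached $\Delta\tau<0.012$ there by prescribing the redshift dependence of $\tau$. Chen, Wu, Yu and Li~\cite{Chen} left that dependence free and treated six regions between $z=0.106$ and $0.73$. Assuming $\Lambda$CDM, they found $2\sigma$ limits from $0.153$ to $0.423$, with best fits that oscillate from region to region.

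The DESI DR2 measurements~\cite{DESI} have led to three kinds of test. The first parametrizes the opacity and the dark energy~\cite{Dhawan,Artola}, and gives small errors for the chosen profile. An opacity parameter has also been fitted in separate bins~\cite{Gahlaut}. The second, carried out by Das, More and Alam~\cite{Das}, uses only ratios of transverse BAO distances. It needs no model, but it discards the radial data and starts at $z=0.51$. The third reconstructs the distances with Gaussian processes or neural networks~\cite{Jiang,APE}, and its errors are conditional on the reconstruction method. Earlier opacity tests that integrate measured values of $H(z)$~\cite{Holanda,Liao} similarly depend on an interpolation.

In this paper we show that an upper limit on the opacity needs no such interpolation of $H(z)$. A single sign condition, the convexity of $H^2$, identifies the expansion history that allows the most opacity. This brings the radial BAO data into the test with a guarantee that covers a whole class of histories, and it extends the test to low redshift. Distance inequalities based on the energy conditions, which restrict the first derivative of $H$, are well known~\cite{Visser,Lewis}. Ours restrict the second derivative, and as far as we know the resulting opacity bounds are new.

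\section{THE BOUNDS ON THE COSMIC OPACITY}

We work in an FLRW universe with curvature $K$, and write $\chi(z)=c\int_0^z dz'/H(z')$. BAO measure
\begin{equation}
D_M=(1+z)D_A,\qquad D_H=c/H,\qquad D_V=(zD_M^2D_H)^{1/3}
\end{equation}
in units of the sound horizon $r_d$. We take $K\le0$ for now and treat $K>0$ below. Since $D_M=\sinh(\sqrt{-K}\chi)/\sqrt{-K}$, we have, for $a<b$,
\begin{equation}\label{open}
D_M\ge\chi,\qquad \frac{dD_M}{dz}\ge\frac cH,\qquad
\frac{D_M(b)}{D_M(a)}\ge\frac{\chi(b)}{\chi(a)},
\end{equation}
with equality if $K=0$. The data are listed in Tab.~\ref{bao}. As usual, each entry is treated as a measurement at its effective redshift.

\begin{table}[!h]
\begin{tabular}{|c|c|c|c|c|}\hline
$i$&$z_i$&$D_M/r_d$&$D_H/r_d$&correlation\\\hline
1&0.510&$13.588\pm0.167$&$21.863\pm0.425$&$-0.459$\\
2&0.706&$17.351\pm0.177$&$19.455\pm0.330$&$-0.404$\\
3&0.934&$21.576\pm0.152$&$17.641\pm0.193$&$-0.416$\\\hline
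\end{tabular}
\caption{\label{bao}DESI DR2 BAO data~\cite{DESI}. We also use $D_V/r_d=7.942\pm0.075$ at $z_0=0.295$. Different redshifts are uncorrelated.}
\end{table}

SNIa give $S(z)\propto D_{L,obs}/(1+z)$ up to a constant. We use the free-form compression of the Pantheon+MCT sample by Riess et al.~\cite{Riess2018}, shown in Tab.~\ref{sn}. Their quantity $E^{-1}$ equals $dS/dz$, normalized to one at $z=0$, whether or not the universe is transparent. Integrating its linear interpolant gives
\begin{equation}
\begin{array}{c|cccccccc}
z&0.106&0.20&0.295&0.35&0.51&0.706&0.73&0.934\\\hline
S&0.10595&0.19407&0.27923&0.32840&0.46097&0.60231&0.61895&0.75496
\end{array}
\end{equation}
Our numerical limits assume that these six nodes resolve the observed Hubble diagram. The inequalities derived below do not.

\begin{table}[!h]
\begin{tabular}{|c|c|rrrrrr|}\hline
$z$&$dS/dz$&\multicolumn{6}{c|}{correlation matrix}\\\hline
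0.07&$1.007\pm0.024$&1&&&&&\\
0.20&$0.898\pm0.016$&0.40&1&&&&\\
0.35&$0.893\pm0.029$&0.52&$-0.13$&1&&&\\
0.55&$0.732\pm0.033$&0.35&0.35&$-0.18$&1&&\\
0.90&$0.652\pm0.051$&0.02&$-0.08$&0.19&$-0.41$&1&\\
1.50&$0.342\pm0.079$&0.00&$-0.06$&$-0.05$&0.16&$-0.21$&1\\\hline
\end{tabular}
\caption{\label{sn}The compressed SNIa data~\cite{Riess2018}.}
\end{table}

Let $e^{-\tau(z)}$ be the attenuation that remains after the SNIa are standardized, and assume that their standardized luminosity does not evolve. Then $S\propto D_Me^{\tau/2}$. Put $s=\ln[S(b)/S(a)]$. Any lower bound $f\le\ln[D_M(b)/D_M(a)]$ yields
\begin{equation}\label{master}
\Delta\tau\equiv\tau(b)-\tau(a)\le2(s-f).
\end{equation}
Neither $r_d$ nor the SNIa absolute magnitude appears. If photons are only lost, $\tau$ is nondecreasing, and Eq.~(\ref{master}) bounds all subregions of $[a,b]$ at once.

The radial data can contribute to $f$ only if something is assumed about the shape of $H$. Otherwise $H$ could be changed at a measured redshift, on an arbitrarily short interval, without changing any distance appreciably. For $n>0$, we say that a positive continuous $H$ belongs to $\mathcal C_n$ on an interval if $H^2$ is a convex function of $(1+z)^n$ there. In terms of the deceleration $q$ and the jerk $j$,
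\[
(1+z)(H^2)'=2H^2(1+q),\qquad (1+z)^2(H^2)''=2H^2(1+2q+j).
\]
For smooth $H$ the condition is $(1+z)(H^2)''\ge(n-1)(H^2)'$, that is,
\begin{equation}
j\ge(n-2)+(n-3)q .
\end{equation}
For nondecreasing $H$ we have $\mathcal C_3\subset\mathcal C_2\subset\mathcal C_1$. These classes contain the following models.
\begin{itemize}
\item $\mathcal C_3$ is the class $j\ge1$. Flat $\Lambda$CDM is its borderline case, a linearity that also underlies the $Om$ diagnostic~\cite{Sahni}.
\item $\mathcal C_2$ is the class in which $\ddot a/a$ does not decrease with time. A term $(1+z)^m$ in $H^2$ enters the condition with weight $m(m-2)\ge-1$. Thus $\mathcal C_2$ contains $\Lambda$CDM with any curvature, and every constant-$w$ model with $0\le\Omega_{de}\le3\Omega_m$.
\item $\mathcal C_1$ also contains evolving dark energy. For $w=w_0+w_az/(1+z)$ and $m=3(1+w)$, one has $(1+z)^2\rho_{de}''/\rho_{de}=m(m-1)+3w_a/(1+z)$. A flat model with $w\le0$ therefore belongs to $\mathcal C_1$ if $\Omega_{de}(\frac14+3|w_a|)\le6\Omega_m$. This covers the DESI+CMB+Pantheon+ fit, for which $\Omega_m=0.311$ and $w_a=-0.62$~\cite{DESI}.
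\end{itemize}

We first treat regions that begin at or below $z_0$, where $D_M$ is not measured. Let $H\in\mathcal C_n$ on $[0,z_k]$. We compare it with a positive history of the form
\begin{equation}
H_*^2=A+B(1+z)^n ,
\end{equation}
and define $r=H_*/H$ and $R=\chi/\chi_*$. Then
\begin{equation}\label{mean}
R(z)=\frac1{\chi_*(z)}\int_0^z r\,d\chi_*,\qquad R'=\frac{\chi_*'}{\chi_*}\,(r-R),
\end{equation}
so $R$ is a running average of $r$. The following lemma is a variant of the monotone form of l'H\^opital's rule~\cite{AVV}.

\begin{lemma}
(i) If $z<z'<z''$, then $r(z')\ge\min\{r(z),r(z'')\}$.
(ii) If $r(z_c)\ge R(z_c)$, then $R$ is nondecreasing on $(0,z_c]$.
\end{lemma}

\noindent{\it Proof.} For $\lambda>0$, the set where $r\ge\lambda$ is the set where $H^2-\lambda^{-2}H_*^2\le0$. This function is convex in $(1+z)^n$, so the set is an interval. That proves (i).

For (ii), suppose that $r(b)<R(b)$ at some $b<z_c$. As $R(b)$ is an average, some $z<b$ has $r(z)>r(b)$. By (i), $r(z')\le r(b)$ for all $z'>b$. Applying (i) to $z<z'<z''$ then gives $r(z'')\le r(z')$, so $r$ is nonincreasing on $[b,z_c]$. Now $R(z_c)$ is an average of $R(b)$, which has positive weight and exceeds $r(z_c)$, and of values of $r$ that are at least $r(z_c)$. Hence $R(z_c)>r(z_c)$, a contradiction. So $r\ge R$ on $(0,z_c]$, and Eq.~(\ref{mean}) gives $R'\ge0$. $\square$

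\begin{theorem}
Let $K\le0$, $0<z_0\le z_k$ and $H\in\mathcal C_n$ on $[0,z_k]$. Suppose that the flat history $H_*$ has the same $D_V(z_0)$ and the same $H(z_k)$ as the true one. Then $\chi(z_0)\le\chi_*(z_0)$, and for all $0<a\le z_0$ and $a\le b\le z_k$,
\begin{equation}\label{thm1}
\frac{D_M(b)}{D_M(a)}\ge\frac{\chi(b)}{\chi(a)}\ge\frac{\chi_*(b)}{\chi_*(a)} .
\end{equation}
\end{theorem}

\noindent{\it Proof.} The two matching conditions and $\chi\le D_M$ give $r(z_k)=1$ and $R(z_0)^2r(z_0)\le1$. If $r(z_0)\ge1$, it follows that $R(z_0)\le1$. If $r(z_0)<1=r(z_k)$, part (i) of the lemma gives $r\le r(z_0)$ on $[0,z_0]$, and so $R(z_0)\le r(z_0)$. In both cases
\[
R(z_0)\le\min\{r(z_0),1\}.
\]
In particular $\chi(z_0)\le\chi_*(z_0)$, and by part (ii) $R$ is nondecreasing on $(0,z_0]$. On $[z_0,z_k]$, part (i) gives $r\ge\min\{r(z_0),1\}\ge R(z_0)$, so $R(b)\ge R(z_0)$ for $b\ge z_0$. Thus $R(b)\ge R(a)$ in the stated range. This is the second inequality in Eq.~(\ref{thm1}), and the first is Eq.~(\ref{open}). $\square$

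The bound is sharp. The history $H_*$ belongs to $\mathcal C_n$, and with $\tau_*=2\ln(S/\chi_*)+{\rm const}$ it reproduces both BAO inputs and the whole SNIa diagram, with equality in Eq.~(\ref{master}). The opacity $\tau_*$ is a pure absorption whenever it is nondecreasing. For $z_0=z_k$, the theorem says that one Alcock--Paczy\'nski ratio $D_M/D_H$ bounds the opacity of every region in front of it.

For a region that begins at a measured $D_M$, a local statement is enough.

\begin{theorem}
Let $\delta=z_{i+1}-z_i$, $\Delta\chi=\chi(z_{i+1})-\chi(z_i)$ and
\begin{equation}
L_i=\frac{2c\,\delta}{H(z_i)+H(z_{i+1})} .
\end{equation}
(i) If $H\in\mathcal C_1$ on $[z_i,z_{i+1}]$, then $\Delta\chi\ge L_i$. If this holds on each interval between $z_i$ and $z_k$, and $K\le0$, then
\begin{equation}\label{thm2}
\frac{D_M(z_k)}{D_M(z_i)}\ge1+\frac{L_i+\dots+L_{k-1}}{D_M(z_i)} .
\end{equation}
(ii) Suppose instead that $|(H^2)''|\le\mu\min\{H^2(z_i),H^2(z_{i+1})\}$ on $[z_i,z_{i+1}]$, and that $\eta=\mu\delta^2/8<1$. Then $(1+\eta)^{-1/2}\le\Delta\chi/L_i\le(1-\eta)^{-1/2}$.
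\end{theorem}

\noindent{\it Proof.} Let $C(z)$ be the chord of $H^2$ over the interval. Direct integration gives $c\int C^{-1/2}dz=L_i$. In case (i), $H^2\le C$, so $\Delta\chi\ge L_i$, and Eq.~(\ref{open}) gives Eq.~(\ref{thm2}). In case (ii), the error of linear interpolation obeys $|H^2-C|\le\frac18\delta^2\max|(H^2)''|\le\eta C$. Integrating $c/H$ gives the claim. $\square$

Equality holds in Eq.~(\ref{thm2}) when $K=0$ and $H^2$ is piecewise linear, so this bound is sharp too. The two theorems can be chained. Since $\chi(z_0)\le\chi_*(z_0)$, Theorem 1 with $k=1$ gives
\begin{equation}\label{chain}
\frac{D_M(z_2)}{D_M(z_0)}\ge\frac{\chi(z_1)+L_1}{\chi(z_0)}\ge\frac{\chi_*(z_1)+L_1}{\chi_*(z_0)} .
\end{equation}

We now evaluate the bounds. From Tab.~\ref{bao}, $L_1=4.0354\,r_d$ and $L_2=4.2188\,r_d$. Their errors follow from $\partial L_i/\partial D_{H,i}=2\delta D_{H,i+1}^2/(D_{H,i}+D_{H,i+1})^2$ and its mirror image.

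For Theorem 1 we put $h=HD_V(z_0)/(cz_0)$, so that $h_1=1.2314$ and $h_3=1.5261$. When $n=1$, $\chi_*\propto z/[p+h_*(z)]$ with $p=h_*(0)$. With $g=h_*(z_0)$, the matching conditions read
\begin{equation}
(p+g)^2g=4,\qquad g^2=p^2+\frac{z_0}{z_k}(h_k^2-p^2).
\end{equation}
For $k=1$ they give $h_*^2=0.7029+1.5950z$ and $dp/d\ln h_1=-0.946$. In the first three regions of Tab.~\ref{res}, this implies $df/d\ln h_1=-0.272$, $-0.328$ and $-0.369$. For Eq.~(\ref{chain}), $df=-0.447\,d\ln h_1-0.123\,d\ln h_2$.

Eq.~(\ref{master}) holds for the true values of the observables, whichever history in the class is realized. We take the measurement errors to be Gaussian and propagate them to first order, which is adequate for percent-level distances. To this order the measured $2(s-f)$ is Gaussian, with a mean of at least $\Delta\tau$. Therefore
\begin{equation}
U=2(s-f)+1.645\,\sigma,\qquad \sigma=2(\sigma_s^2+\sigma_f^2)^{1/2},
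\end{equation}
is an upper limit with at least $95\%$ coverage for every history in the class and every opacity profile. No prior on cosmological parameters is used. The results are given in Tab.~\ref{res}, where the confidence level applies to each row separately.

\begin{table}[!h]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
region&Eq.&$f$&$s$&$2(s-f)$&$U$&Ref.~\cite{Chen}\\\hline
0.106--0.20&(\ref{thm1})&0.5923(59)&0.6052(43)&0.026(15)&0.050&0.153\\
0.20--0.35&(\ref{thm1})&0.5008(71)&0.5260(53)&0.050(18)&0.080&0.268\\
0.295--0.51&(\ref{thm1})&0.4732(80)&0.5013(71)&0.056(21)&0.092&0.282 [0.35--0.44]\\
0.295--0.706&(\ref{chain})&0.7387(104)&0.7687(98)&0.060(29)&0.107&0.286 [0.44--0.57]\\
0.51--0.706&(\ref{thm2})&0.2600(47)&0.2674(71)&0.015(17)&0.043&0.371 [0.57--0.60]\\
0.51--0.934&(\ref{thm2})&0.4747(66)&0.4933(131)&0.037(29)&0.086&0.423 [0.60--0.73]\\
0.706--0.934&(\ref{thm2})&0.2176(32)&0.2259(111)&0.017(23)&0.055&---\\\hline
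\end{tabular}
\caption{\label{res}The $95\%$ limits $U$ on $\Delta\tau$ in the class $\mathcal C_1$. Parentheses give $1\sigma$ errors in the last digits. The last column gives the $2\sigma$ limit of Ref.~\cite{Chen}, including systematics, for the same region or for the subregion in brackets. A positive $2(s-f)$ is an upper bound and not a detection.}
\end{table}

The whole range of Ref.~\cite{Chen} can also be bounded in one step, using Theorem 1 with $k=3$. Here $s=1.7650\pm0.0102$ and $\ln h_3$ has an error of $0.0145$. The results are shown in Tab.~\ref{whole}.

\begin{table}[!h]
\begin{tabular}{|c|c|c|c|c|c|}\hline
class&$h_*^2$&$df/d\ln h_3$&$f$&$2(s-f)$&$U$\\\hline
$\mathcal C_1$&$0.6717+1.7744z$&$-0.75$&1.6890(109)&0.152(30)&0.201\\
$\mathcal C_2$&$0.7583+0.5732[(1+z)^2-1]$&$-0.60$&1.7335(87)&0.063(27)&0.107\\
$\mathcal C_3$&$0.8258+0.2411[(1+z)^3-1]$&$-0.49$&1.7700(71)&$-0.010(25)$&0.031\\\hline
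\end{tabular}
\caption{\label{whole}The $95\%$ limits on the total opacity between $z=0.106$ and $0.73$. Each also bounds all subregions simultaneously.}
\end{table}

These limits depend only weakly on three of our assumptions.

First, convexity is not essential above $z=0.51$. In a flat universe, Theorem 2(ii) shows that $\Delta\tau$ differs from $2(s-f)$ by at most $\eta L_i/[D_M(z_i)+L_i]$, to first order in $\eta$. This is $0.0011\mu$ for $0.51$--$0.706$ and $0.0013\mu$ for $0.706$--$0.934$. Flat $\Lambda$CDM with $\Omega_m=0.3$ has $\mu<2$. For either sign of $(H^2)''$ and $\mu\le2$, we therefore have the two-sided measurements
\begin{equation}
\Delta\tau_{0.51-0.706}=0.015\pm0.017,\qquad \Delta\tau_{0.706-0.934}=0.017\pm0.023,
\end{equation}
each with a bias below $0.003$. Both are consistent with zero.

Second, let $K>0$ and put $\kappa=K(30r_d)^2\simeq-\Omega_k$. In Eq.~(\ref{thm2}), each $L_i$ is multiplied by $[1-KD_M^2(z_k)]^{1/2}$. In Theorem 1, $f$ decreases by at most $KD_M^2(b)/6$, and the $D_V$ to be matched increases by the fraction $KD_M^2(z_0)/9$. To first order in $\kappa$, no limit rises by more than $0.2\kappa$.

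Third, replacing the linear SNIa interpolant by a monotone cubic Hermite one raises no value of $2(s-f)$ by more than $0.005$.

Finally, we compare with earlier work. The limits in Tab.~\ref{res} are $2.7$ to $8.6$ times smaller than those of Ref.~\cite{Chen}, although $\Lambda$CDM is not assumed. In the class $\mathcal C_2$, the limit on all six of its regions together is below each of its individual limits.

Part of that gain is due to better data. To isolate the gain due to the method, Tab.~\ref{comp} applies the transverse test of Ref.~\cite{Das}, in which $f$ is the measured $\ln[D_M(b)/D_M(a)]$, to the same inputs. Our BAO errors are smaller by factors of $3.4$, $3.9$ and $2.2$. The reason is that the transverse test subtracts two large noisy distances, while Eq.~(\ref{thm2}) bounds their difference directly. In the first two regions our total errors, $0.017$ and $0.023$, are already below those that the transverse test would reach with perfect SNIa data. The price is the shape and curvature conditions stated above.

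\begin{table}[!h]
\begin{tabular}{|c|cc|cc|cc|}\hline
&\multicolumn{2}{c|}{BAO error on $\Delta\tau$}&\multicolumn{2}{c|}{$U$, free-form SNIa}&\multicolumn{2}{c|}{$U$, SNIa template}\\
region&transverse&this work&transverse&this work&transverse&this work\\\hline
0.51--0.706&0.032&0.0094&0.103&0.043&0.103&0.035\\
0.706--0.934&0.025&0.0064&0.071&0.055&0.037&0.008\\
0.51--0.934&0.028&0.0131&0.125&0.086&0.093&0.045\\\hline
\end{tabular}
\caption{\label{comp}The two methods on identical inputs. The last two columns are illustrative: they assume that $S(z)$ has the flat $\Lambda$CDM shape fitted to DES-Dovekie, $\Omega_m=0.330\pm0.015$~\cite{Popovic}, which gives $s=0.2694(15)$, $0.2158(15)$ and $0.4851(30)$.}
\end{table}

Limits obtained for a prescribed profile can still be numerically smaller than ours. For example, Ref.~\cite{Artola} takes $e^{\tau/2}\propto(1+z)^\varepsilon$ and finds $\varepsilon=0.025\pm0.033$ with $w_0w_a$ dark energy and DES-Dovekie. This corresponds to $\Delta\tau<0.07$ for $0.106$--$0.73$. Such a fit fixes how the opacity is distributed in redshift, so it cannot test whether the transparency is homogeneous.

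\section{CONCLUSION}

Whether the transparency varies with redshift can be tested only if the opacity profile is left free. We have shown that, when $H^2$ is convex, the largest opacity allowed by the BAO inputs and the SNIa diagram is attained by an explicit comparison history. The resulting bounds are sharp and need no calibration of the ruler or the candle. They use the radial BAO data without a dark energy model, and reduce the BAO error of the transverse test by factors of $2.2$ to $3.9$.

At the $95\%$ confidence level, $\Delta\tau<0.043$ for $0.51<z<0.706$ and $\Delta\tau<0.055$ for $0.706<z<0.934$. The total opacity between $z=0.106$ and $0.73$ is below $0.20$, $0.11$ or $0.031$ in the classes $\mathcal C_1$, $\mathcal C_2$ and $\mathcal C_3$, respectively. Above $z=0.51$, where the test is two-sided, we find no sign of opacity or of its variation. The errors there are dominated by the SNIa compression of 2018 that we used. Newer compressions~\cite{Wang}, which we have not evaluated, can be combined directly with the tabulated values of $f$.

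\end{document}
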